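\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\title[Non-resistive MHD with bounded magnetic fields]{Local existence for the non-resistive MHD equations with bounded magnetic fields, and the non-resistive limit for current sheets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\e{{\rm e}}
\def\d{{\rm d}}
\def\R{{\mathbb R}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\cB{{\mathcal B}}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\cR{{\mathcal R}}
\def\cU{{\mathcal U}}
\def\eps{{\varepsilon}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We show that local well-posedness of the viscous, non-resistive magnetohydrodynamics (MHD) equations in $\R^d$, $d=2,3$, requires no continuity of the magnetic field. For finite-energy data it suffices that $B_0$ is bounded and that the Lorentz force $\Div(B_0\otimes B_0)$ lies, together with $u_0$, in a critical space $B^{d/p-1}_{p,1}$ with $p<\infty$. This allows large, curved current sheets, including sheets with edges. For such sheets we also prove that the solutions with resistivity $\eta$ converge to the non-resistive solution for as long as its velocity stays Lipschitz, and that the Ohmic dissipation is exactly of order $\sqrt\eta$.
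\end{abstract}

\maketitle

\section{Introduction}

We study the viscous MHD system
\begin{subequations}\label{MHD}
\begin{align}
u_t-\Delta u+(u\cdot\nabla)u+\nabla q&=(B\cdot\nabla)B,\qquad\nabla\cdot u=0,\\
B_t-\eta\Delta B+(u\cdot\nabla)B&=(B\cdot\nabla)u,\qquad\nabla\cdot B=0,\label{induction}
\end{align}
\end{subequations}
in $\R^d$, $d=2,3$, with data $(u_0,B_0)$, both for zero resistivity $\eta$ and in the limit $\eta\to0$.

For $\eta=0$, local existence was proved by \citet{JN} for smooth planar data and by \citet{FMRR1} for $u_0,B_0\in H^\sigma$, $\sigma>d/2$. The assumption on the velocity was lowered to $H^{\sigma-1+\eps}$ by \citet{FMRR2} and to $H^{\sigma-1}$ by \citet{Li}. \citet{CMRR} reached the critical space $B^{d/2-1}_{2,1}\times B^{d/2}_{2,1}$, and \citet{LTY} its $L^p$ analogues for $p\le2d$. In the other direction, \citet{CNY} showed that the problem is ill posed in $H^{d/2-1}\times H^{d/2}$; see also \citet{BGG}. Within these scales, then, $d/p$ derivatives of $B_0$ in $L^p$ is the threshold.

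Every field covered by these results is continuous. However, the fields of most interest in a perfect conductor have tangential discontinuities, or current sheets: these are the expected outcome of magnetic relaxation \citep{Parker72,Moffatt} and the starting point of the theory of reconnection \citep{Parker57,Syrovatskii}. A field with a jump does not even belong to $H^{1/2}$. The closest result for discontinuous data that we know of is that of \citet{HuLin}, which concerns weak solutions of a planar viscoelastic system with small data.

Here we show that the regularity can be required of the Lorentz force instead of the field. If the data have finite energy and
\begin{equation}\label{hyp}
B_0\in L^\infty,\qquad u_0,\ \Div(B_0\otimes B_0)\in B^{d/p-1}_{p,1}\quad\mbox{for some }d<p<\infty,
\end{equation}
then there is a unique local solution (Theorem~\ref{thm:LWP}). All finite-energy data in the existence theorems for $\eta=0$ quoted above satisfy \eqref{hyp}. So do current sheets of any strength, and fields that are merely measurable across their own field lines. Even for smooth data the conclusion is new, since the existence time is not limited by the size of $\nabla B_0$.

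We then ask whether these solutions describe a fluid with small resistivity. This is not a formality. The usual energy estimate for the difference of two solutions needs the gradient of one of the fields, and without viscosity thin sheets tear at a rate that diverges as $\eta\to0$ \citep{LSC}. We prove that at fixed viscosity the resistive solutions do converge, and that a current sheet dissipates an amount of energy comparable to $\sqrt\eta$, the order associated with the Sweet--Parker model (Theorem~\ref{thm:limit}). In particular there is no fast dissipation of magnetic energy at a sheet while the non-resistive velocity is Lipschitz.

Several of our tools come from earlier work. The Lagrangian form of the Lorentz force is used by \citet{LXZ} and \citet{AZ}, and the divergence of the stress is taken as an unknown by \citet{Zhu} for the Oldroyd-B model. Our uniqueness proof follows the Lagrangian approach of \citet{DM} and \citet{Constantin}. Differentiation along transported vector fields comes from the theory of vortex patches, inviscid \citep{Chemin} and viscous \citep{Danchin,Hmidi}. The new ingredients are the product estimate in Lemma~\ref{lem:product} and the $\eta$-independent bound on the Lorentz force in Proposition~\ref{prop:uniform}.

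We write $\|\cdot\|_r$ for the norm in $L^r(\R^d)$, and we fix
$$
d<p<\infty,\qquad s=d/p\in(0,1).
$$
With $\Delta_j$, $j\ge-1$, the usual radial Littlewood--Paley blocks, the norm in $\cB^\alpha:=B^\alpha_{p,1}(\R^d)$ is $\|g\|_{(\alpha)}=\sum_j2^{j\alpha}\|\Delta_jg\|_p$. The following facts are standard \citep{BCD,BL}. The space $\cB^s$ is an algebra, and
\begin{equation}\label{besov}
\sum_j\|\Delta_jg\|_\infty\le C\|g\|_{(s)},\qquad\|g\|_{(s)}^2\le\|g\|_{(s-1)}\|g\|_{(s+1)}.
\end{equation}
Moreover $\cB^s=(L^p,W^{1,p})_{s,1}$, so a linear map that is bounded on $L^p$ and on $W^{1,p}$ is bounded on $\cB^s$. This applies to Riesz transforms and to composition with a bi-Lipschitz map.

For matrices, $(\nabla u)_{ij}=\partial_ju_i$, $(a\otimes b)_{ij}=a_ib_j$ and $(\Div H)_i=\partial_jH_{ij}$. We denote the Leray projector by $\PP$ and set
$$
\QQ H=\nabla\Delta^{-1}\Div H,\qquad\cR H=\Delta^{-1}\partial_i\partial_jH_{ij}.
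$$
Both are combinations of Riesz transforms, both depend only on $\Div H$, and $\Div\QQ H=\Div H$.

\section{Estimates for the Lorentz force and the Stokes equation}

\subsection{The transported stress}

Let $\cU_T$ be the set of divergence-free fields
$$
u\in C([0,T];L^2)\cap L^2(0,T;H^1\cap L^\infty)\qquad\mbox{with}\qquad\nabla u\in L^1(0,T;L^\infty).
$$
Such a field has a bi-Lipschitz, measure-preserving flow $X(t)$, and we write $F=\nabla X$. If $\eta=0$ and $B_0\in L^2\cap L^\infty$ is divergence free, then the only bounded solution of \eqref{induction} is $B=(FB_0)\circ X^{-1}$. It is divergence free and belongs to $C([0,T];L^2)$. The non-resistive system is therefore equivalent to
\begin{equation}\label{reduced}
u_t-\Delta u=\PP\Div(\tau[u]-u\otimes u),\qquad\tau[u]:=(F\tau_0F^T)\circ X^{-1},
\end{equation}
with $\tau_0=B_0\otimes B_0$, and the pressure is $q=\cR(\tau[u]-u\otimes u)$. A solution $u\in\cU_T$ has $u_t\in L^2(0,T;H^{-1})$, and so satisfies the energy equality
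\begin{equation}\label{energy}
\|u(t)\|_2^2+\|B(t)\|_2^2+2\int_0^t\|\nabla u\|_2^2=\|u_0\|_2^2+\|B_0\|_2^2.
\end{equation}

It costs nothing to let $\tau_0$ be any matrix field for which
$$
N(\tau_0):=\|\tau_0\|_2+\|\tau_0\|_\infty+\|\Div\tau_0\|_{(s-1)}
$$
is finite. The next lemma shows that this class is stable under multiplication by $\cB^s$, although its elements need have no regularity.

\begin{lemma}\label{lem:product}
If $N(\tau)<\infty$ and $M\in\cB^s$ is a matrix field, then
$$
\|\QQ\tau\|_{(s)}\le CN(\tau)\qquad\mbox{and}\qquad\|\QQ(M\tau)\|_{(s)}\le CN(\tau)\|M\|_{(s)}.
$$
\end{lemma}

\begin{proof}
The first bound follows from $\|\Delta_{-1}\QQ\tau\|_p\le C\|\tau\|_p$ and $\|\Delta_j\QQ\tau\|_p\le C2^{-j}\|\Delta_j\Div\tau\|_p$ for $j\ge0$. Since $\cB^s\subset L^\infty$, the remainder $\tau'=\tau-\QQ\tau$ satisfies
$$
\|\tau'\|_\infty\le CN(\tau),\qquad\Div\tau'=0.
$$
The linear map $M\mapsto\QQ(M\tau')$ is bounded on $L^p$ with norm at most $C\|\tau'\|_\infty$. The same is true on $W^{1,p}$, because $(\Div(M\tau'))_i=\tau'_{kj}\partial_jM_{ik}$ and hence
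$$
\|\nabla\QQ(M\tau')\|_p\le C\|\Div(M\tau')\|_p\le C\|\tau'\|_\infty\|\nabla M\|_p.
$$
By interpolation this map is bounded on $\cB^s$. The other term, $\QQ(M\,\QQ\tau)$, is controlled by the algebra property.
\end{proof}

For any matrix field $G\in L^2$ and test field $\varphi$ the chain rule gives
\begin{equation}\label{piola}
\int\big((GF^T)\circ X^{-1}\big):\nabla\varphi=\int G:\nabla(\varphi\circ X).
\end{equation}
Thus the divergence of $(GF^T)\circ X^{-1}$ depends on $G$ only through $\Div G$. This lets us replace the rough stress $\tau[u]$ by a regular one that exerts the same force.

\begin{corollary}\label{cor:stress}
There exists $\eps_0>0$ with the following property. If $u$ is divergence free and $\int_0^T\|u\|_{(s+1)}\le\eps_0$, then the fields
$$
G=\QQ(F\tau_0),\qquad\Sigma[u]=(GF^T)\circ X^{-1}
$$
satisfy, at each time in $[0,T]$,
$$
\Div\Sigma[u]=\Div\tau[u],\qquad\|G\|_{(s)}+\|\Sigma[u]\|_{(s)}+N(\tau[u])\le CN(\tau_0).
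$$
\end{corollary}

\begin{proof}
For small $\eps_0$ the maps $X^{\pm1}$ have Lipschitz constant at most $2$, so composition with them is uniformly bounded on $\cB^s$. Solving $F_t=(\nabla u\circ X)F$, $F(0)=I$, by iteration in the algebra $\cB^s$ gives $\|F-I\|_{(s)}\le C$. The bound on $G$ now follows from Lemma~\ref{lem:product}, and it implies the bound on $\Sigma[u]$. The two divergences agree by \eqref{piola}, which gives the bound on $N(\tau[u])$.
\end{proof}

The stress is also stable under weak convergence.

\begin{lemma}\label{lem:weak}
Let $u_n$ be divergence free, with $\int_0^T\|u_n\|_{(s+1)}\le\eps_0$ and $u_n\to u$ in $L^1(0,T;L^2_{\rm loc})$. Let $\tau_{0,n}\to\tau_0$ weakly-$*$ in $L^\infty$. Then the stress obtained from $u_n$ and $\tau_{0,n}$ converges weakly-$*$ to $\tau[u]$ at each time.
\end{lemma}

\begin{proof}
By Fatou's lemma $u$ obeys the same bound as $u_n$. The embedding of $\cB^{s+1}$ in $W^{1,p}_{\rm loc}$ is compact, so Ehrling's inequality gives $u_n\to u$ in $L^1(0,T;W^{1,p}_{\rm loc})$. Since $p>d$, Gronwall's inequality shows that $X_n\to X$ locally uniformly. The flows preserve measure and $\nabla u(t)$ is continuous for almost every $t$, so $\nabla u_n\circ X_n\to\nabla u\circ X$ in $L^1(0,T;L^p_{\rm loc})$. Hence the uniformly bounded matrices $F_n(t)$ converge to $F(t)$ in $L^p_{\rm loc}$. We can now pass to the limit in $\int F_n\tau_{0,n}F_n^T:\varphi(X_n)$ for any $\varphi\in C_c$.
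\end{proof}

\subsection{Maximal regularity with a weight}

For a function $h$ of time and a field $w$, set
$$
|h|_T=\int_0^T|h|\,\d t+\Big(\int_0^Tt|h|^2\,\d t\Big)^{1/2},\qquad[w]_T=\|w\|_{L^\infty(0,T;\cB^{s-1})}+\big|\,\|w\|_{(s+1)}\big|_T.
$$
The weighted term will be needed for uniqueness.

\begin{lemma}\label{lem:heat}
If $T\le1$ and $w_t-\Delta w=g$, then
$$
[w]_T\le C\|w(0)\|_{(s-1)}+C\big|\,\|g\|_{(s-1)}\big|_T.
$$
\end{lemma}

\begin{proof}
For $t\le1$ we have $\|\e^{t\Delta}\Delta_jf\|_p\le C\e^{-c4^jt}\|\Delta_jf\|_p$, and the bound in $\cB^{s-1}$ is immediate. Put $k_j(t)=4^j\e^{-c4^jt}$ for $t>0$, $a_j=2^{j(s-1)}\|\Delta_jw(0)\|_p$ and $g_j=2^{j(s-1)}\|\Delta_jg\|_p$. Then
$$
\|w(t)\|_{(s+1)}\le C\sum_j\big(a_jk_j(t)+(k_j*g_j)(t)\big),\qquad|k_j|_T\le C.
$$
This gives the $L^1$ estimate, and the weighted estimate for the terms $a_jk_j$. For the others,
$$
\sqrt t\,(k_j*g_j)\le(\sqrt t\,k_j)*g_j+k_j*(\sqrt t\,g_j).
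$$
The first term has $L^2$ norm at most $C\int_0^Tg_j$. To bound the second we pair it with $\phi\ge0$ in $L^2$:
$$
\sum_j\int\phi\;k_j*(\sqrt t\,g_j)\le C\int(\mathcal M\phi)\sqrt t\,\|g\|_{(s-1)},
$$
where $\mathcal M$ is the Hardy--Littlewood maximal operator in $t$, which is bounded on $L^2$.
\end{proof}

\subsection{Dependence of the pressure on the flow}

The next estimate is of the type introduced by \citet{Calderon}. In the form that we need it has an elementary proof.

\begin{lemma}\label{lem:comm}
Let $\Phi={\rm id}+\zeta$, where $\zeta\in H^1\cap W^{1,\infty}$ has Lipschitz constant at most $1/2$. Then for every $H\in\cB^s$
$$
\big\|\big(\cR(H\circ\Phi^{-1})\big)\circ\Phi-\cR H\big\|_2\le C\|\zeta\|_{H^1}\|H\|_{(s)}.
$$
\end{lemma}

\begin{proof}
We first show that for $\zeta\in H^1\cap L^\infty$ and $H\in\cB^s\cap H^1$
\begin{equation}\label{comm}
\|[\zeta\cdot\nabla,\cR]H\|_2\le C\|\zeta\|_{H^1}\|H\|_{(s)}.
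\end{equation}
Write $H_j=\Delta_jH$. By Bernstein's inequality $H_{-1}$ contributes at most $C\|\zeta\|_2\|H\|_p$. For $j\ge0$ split $\zeta=\zeta'+\zeta''$, where $\zeta'$ is a smooth truncation to frequencies below $2^{j-2}$. Since $\|\zeta''\|_2\le C2^{-j}\|\nabla\zeta\|_2$, each of the two terms in $[\zeta''\cdot\nabla,\cR]H_j$ has $L^2$ norm at most $C\|\nabla\zeta\|_2\|H_j\|_\infty$. Both $H_j$ and $\zeta'\cdot\nabla H_j$ have frequencies comparable to $2^j$, and there $\cR$ is convolution with $2^{jd}h(2^j\cdot)$ for a fixed Schwartz function $h$. Therefore
$$
[\zeta'\cdot\nabla,\cR]H_j(x)=\int2^{jd}h(2^jy)\,\big(\zeta'(x)-\zeta'(x-y)\big)\cdot\nabla H_j(x-y)\,\d y,
$$
which obeys the same bound. Summing with the help of \eqref{besov} gives \eqref{comm}.

By density it is enough to prove the lemma for $H\in C_c^\infty$. For $0\le\lambda\le1$ let $\Phi_\lambda={\rm id}+\lambda\zeta$, $H_\lambda=H\circ\Phi_\lambda^{-1}$ and $\zeta_\lambda=\zeta\circ\Phi_\lambda^{-1}$. Then $\partial_\lambda H_\lambda=-\zeta_\lambda\cdot\nabla H_\lambda$, and $\cR H_\lambda$ is an $H^1$ function of $(\lambda,x)$. The chain rule gives
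$$
\partial_\lambda\big((\cR H_\lambda)\circ\Phi_\lambda\big)=\big([\zeta_\lambda\cdot\nabla,\cR]H_\lambda\big)\circ\Phi_\lambda.
$$
The maps $\Phi_\lambda$ are uniformly bi-Lipschitz, so we can apply \eqref{comm} and integrate in $\lambda$.
\end{proof}

\subsection{Examples of discontinuous fields with a regular Lorentz force}\label{sec:ex}

We call a divergence-free field $B_0\in L^2\cap L^\infty$ \emph{striated} if it is a finite sum
\begin{equation}\label{striated}
B_0=\sum_k\theta_k^0Z_k^0,\qquad\theta_k^0\in L^\infty,\quad Z_k^0\in W^{1,p},\quad\nabla\cdot Z_k^0=0,
\end{equation}
and each of the distributions $(Z_k^0\cdot\nabla)B_0:=\Div(B_0\otimes Z_k^0)$ belongs to $L^p$. The fields $Z_k^0$ may vanish or be linearly dependent.

\begin{lemma}\label{lem:striated}
If $B_0$ is striated then $\Div(B_0\otimes B_0)\in L^p\subset\cB^{s-1}$.
\end{lemma}

\begin{proof}
Let $B^\delta=\rho_\delta*B_0$ be a mollification and $Z=Z_k^0$. As in \citet{DL},
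$$
(Z\cdot\nabla)B^\delta-\rho_\delta*\Div(B_0\otimes Z)=\int\nabla\rho_\delta(y)\cdot\big(Z(x)-Z(x-y)\big)B_0(x-y)\,\d y
$$
has $L^p$ norm at most $C\|\nabla Z\|_p\|B_0\|_\infty$. So $\Div(B^\delta\otimes B_0)=\sum_k\theta_k^0(Z_k^0\cdot\nabla)B^\delta$ is bounded in $L^p$, and we let $\delta\to0$.
\end{proof}

The following fields are striated.

(a) \emph{Current sheets.} Let $\Omega$ be a Lipschitz domain with normal $n$, and let $Z_1^0,Z_2^0\in W^{1,p}$ be divergence free with compact support. Suppose that at almost every point of $\partial\Omega$ the two fields are either equal or both tangent to $\partial\Omega$. Take
$$
B_0=\mathbf 1_\Omega Z_1^0+\mathbf 1_{\R^d\setminus\Omega}Z_2^0.
$$
The surface terms in $\nabla\cdot B_0$ and $\Div(B_0\otimes Z_k^0)$ have densities $(Z_2^0-Z_1^0)\cdot n$ and $(Z_k^0\cdot n)(Z_2^0-Z_1^0)$, which vanish. Here $\nabla B_0$ is a finite measure.

(b) \emph{Sheets with edges.} In (a) the jump may occupy only part of $\partial\Omega$. An example is the sheet of \citet{Syrovatskii}, $B_2+{\rm i}B_1=((x_1+{\rm i}x_2)^2-1)^{1/2}$ with a cut along $[-1,1]$, once its stream function is cut off at large $|x|$. Take $\Omega=\{x_2>0\}$ and $2<p<4$, and extend the stream function from each half-plane in $W^{2,p}$.

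(c) \emph{Measurable profiles.} In $\R^2$ take $B_0=\theta(\psi)\nabla^\perp\psi$, where $\psi\in C_c^\infty$ and $\theta$ is any bounded Borel function.

\section{Proof of local existence and uniqueness}

In this section $\eta=0$.

\begin{theorem}\label{thm:LWP}
Let $d=2,3$ and $d<p<\infty$. Suppose that $u_0\in L^2$ and $B_0\in L^2\cap L^\infty$ are divergence free, and that
$$
u_0\in B^{d/p-1}_{p,1},\qquad\Div(B_0\otimes B_0)\in B^{d/p-1}_{p,1}.
$$
Then there is a time $T_*>0$, depending only on $d$, $p$, $u_0$ and an upper bound for $N(B_0\otimes B_0)$, such that \eqref{MHD} with $\eta=0$ has a solution with
\begin{gather*}
u\in\cU_{T_*}\cap L^\infty(0,T_*;B^{d/p-1}_{p,1})\cap L^1(0,T_*;B^{d/p+1}_{p,1}),\\
B\in L^\infty(0,T_*;L^2\cap L^\infty),\qquad\Div(B\otimes B)\in L^\infty(0,T_*;B^{d/p-1}_{p,1}).
\end{gather*}
For each $T\le T_*$ it is the only solution on $[0,T]$ with $u\in\cU_T$ and $B$ bounded.
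\end{theorem}

\begin{proof}
We solve \eqref{reduced} for any $\tau_0$ with $N(\tau_0)\le N$. The statements about $B$ then follow from Corollary~\ref{cor:stress}.

\emph{Existence.} Let $T\le1$, and let $\Gamma u$ be the solution of the heat equation with initial value $u_0$ and with the right-hand side of \eqref{reduced} as a force. Write
$$
\|u\|_W=\|u\|_{L^\infty(0,T;L^2)}+\|u\|_{L^2(0,T;H^1)}+\|u_t\|_{L^2(0,T;H^{-1})}.
$$
If $\int_0^T\|u\|_{(s+1)}\le\eps_0$, the energy estimate for the heat equation gives
\begin{equation}\label{West}
\|\Gamma u\|_W\le C_0\big(\|u_0\|_2+N+\|u\|_{L^2(0,T;L^\infty)}\|u\|_W\big).
\end{equation}
Let $\cK$ be the set of divergence-free $u$ such that
$$
[u-\e^{t\Delta}u_0]_T\le\eps,\qquad\|u\|_W\le2C_0(\|u_0\|_2+N).
$$
It contains $\e^{t\Delta}u_0$ and is convex. By the Aubin--Lions and Fatou lemmas it is compact in $L^2(0,T;L^2_{\rm loc})$.

By Lemma~\ref{lem:heat}, $\delta(T):=\big|\,\|\e^{t\Delta}u_0\|_{(s+1)}\big|_T$ is finite, and hence tends to zero with $T$. For $u\in\cK$ we apply \eqref{besov} separately to $\e^{t\Delta}u_0$ and to $u-\e^{t\Delta}u_0$, and find
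\begin{equation}\label{small}
\big|\,\|u\|_{(s+1)}\big|_T\le\delta(T)+\eps,\qquad\big|\,\|u\|_{(s)}^2\big|_T\le2\|u_0\|_{(s-1)}\delta(T)+2\eps^2.
\end{equation}
If $\delta(T)+\eps\le\eps_0$ we may replace $\tau[u]$ by $\Sigma[u]$ in the definition of $\Gamma u$. Corollary~\ref{cor:stress} and Lemma~\ref{lem:heat} then give
$$
[\Gamma u-\e^{t\Delta}u_0]_T\le C\big(NT+\|u_0\|_{(s-1)}\delta(T)+\eps^2\big).
$$
Choose first $\eps$ and then $T=T_*$ so small that $\delta(T)+\eps\le\eps_0$, that the last expression is at most $\eps$, and that \eqref{small} implies $C_0\|u\|_{L^2(0,T;L^\infty)}\le1/2$. In view of \eqref{West}, $\Gamma$ maps $\cK$ into itself.

If $u_n\to u$ in $\cK$, then by Lemma~\ref{lem:weak} $\tau[u_n]-u_n\otimes u_n$ converges weakly in $L^2(0,T;L^2)$ to $\tau[u]-u\otimes u$. So every limit point of $\Gamma u_n$ equals $\Gamma u$, and $\Gamma$ is continuous. The Schauder--Tychonoff theorem provides a fixed point, which is the required solution.

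\emph{Uniqueness.} Let $u_1$ be this solution and let $u_2\in\cU_T$ be another with the same data. Put
$$
m=N+\|u_1\|_{(s+1)}+\|u_1\|_{(s)}^2,\qquad\ell=\|u_1\|_\infty+\|u_2\|_\infty.
$$
By \eqref{small}, $m$, $tm^2$ and $\ell^2$ are integrable. Since $N(\tau[u_1])$ stays bounded, the argument below can be restarted from any time at which the solutions still agree. It is therefore enough to work on a short interval on which both $F_1$ and $F_2$ are uniformly close to $I$.

Let $v_i=u_i\circ X_i$, $\pi_i=q_i\circ X_i$ and $A_i=F_i^{-1}$. Testing the momentum equation with $\varphi\circ X_i^{-1}$ shows that
$$
\partial_tv_i=\Div\big(\nabla v_i\,A_iA_i^T-\pi_iA_i^T+F_i\tau_0\big)\qquad\mbox{in }L^2(0,T;H^{-1}).
$$
Set $w=v_2-v_1$ and $\xi=X_2-X_1=\int_0^tw$. Then $w_t=\Div(\nabla w\,A_2A_2^T+\Theta)$, where
$$
\Theta=\nabla v_1(A_2A_2^T-A_1A_1^T)-\pi_1(A_2-A_1)^T+\nabla\xi\,\tau_0-(\pi_2-\pi_1)A_2^T.
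$$
We claim that
\begin{equation}\label{Theta}
\|\Theta\|_2\le Cm\|\xi\|_{H^1}+C\ell\|w\|_2.
\end{equation}

Let $H=\Sigma[u_1]-u_1\otimes u_1$, so that $q_1=\cR H$ and $\|H\|_{(s)}\le Cm$. In particular $\|\pi_1\|_\infty\le Cm$. As $|A_2-A_1|\le C|\nabla\xi|$, the first three terms of $\Theta$ satisfy \eqref{Theta}.

For the last term let $G=\QQ(F_1\tau_0)$, and note that $G+\nabla\xi\,\tau_0$ has the same divergence as $F_2\tau_0$. By \eqref{piola}, $\pi_i=(\cR(H_i\circ X_i^{-1}))\circ X_i$ with
$$
H_1=GF_1^T-v_1\otimes v_1=H\circ X_1,\qquad H_2=(G+\nabla\xi\,\tau_0)F_2^T-v_2\otimes v_2.
$$
Since $\|G\|_\infty\le CN$, we have $\|H_2-H_1\|_2\le CN\|\nabla\xi\|_2+C\ell\|w\|_2$. With $\Phi=X_2\circ X_1^{-1}={\rm id}+\xi\circ X_1^{-1}$, the boundedness of $\cR$ on $L^2$ gives
$$
\|\pi_2-\pi_1\|_2\le C\|H_2-H_1\|_2+\big\|\big(\cR(H\circ\Phi^{-1})\big)\circ\Phi-\cR H\big\|_2.
$$
By Lemma~\ref{lem:comm} the final term is at most $Cm\|\xi\|_{H^1}$, which proves \eqref{Theta}.

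We now test the equation for $w$ with $w$, and use $\|\xi(t)\|_{H^1}^2\le t\int_0^t\|w\|_{H^1}^2$. The quantity $y(t)=\|w(t)\|_2^2+\int_0^t\|w\|_{H^1}^2$ satisfies
$$
y(t)\le C\int_0^t\big(1+\ell^2+t'm^2\big)\,y\,\d t',
$$
and so vanishes. Hence $X_1=X_2$ and $u_1=u_2$.
\end{proof}

For positive definite $\tau_0$, equation \eqref{reduced} is the Oldroyd-B model without relaxation, so the proof also removes the continuity of the stress from the local theory of \citet{CM} in that case. The compactness of $\cK$, Lemma~\ref{lem:weak} and uniqueness give the following form of continuous dependence.

\begin{corollary}\label{cor:weak}
Fix $u_0$ as in Theorem~\ref{thm:LWP}. If $N(\tau_{0,n})$ is bounded and $\tau_{0,n}\to\tau_0$ weakly-$*$ in $L^\infty$, then the solutions of \eqref{reduced} exist on a common interval $[0,T_*]$ and converge in $L^2(0,T_*;L^2_{\rm loc})$ to the solution with initial stress $\tau_0$.
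\end{corollary}

Smooth data remain smooth up to $T_*$. Indeed, for an integer $k>d/2$ the standard product and commutator estimates give
$$
\frac{\d}{\d t}\|(u,B)\|_{H^k}^2\le C\big(\|\nabla u\|_\infty+\|B\|_\infty^2\big)\|(u,B)\|_{H^k}^2
$$
for the solution of \citet{FMRR1}, which coincides with ours by uniqueness. For example, if $a\in C_c^\infty(\R^2)$ is non-zero, the fields $B_{0,n}=\nabla^\perp(n^{-1}a\sin nx_2)$ and their Lorentz forces are uniformly bounded. They therefore generate smooth solutions on a common interval, although $\|B_{0,n}\|_{H^\sigma}\to\infty$ for every $\sigma>0$.

\section{The non-resistive limit}

In this section $B_0$ is striated, $u_0\in H^1\cap W^{2,p}$ is divergence free, and $0<\eta\le1$.

We use the classical local theory for the resistive system, which is the same as for the Navier--Stokes equations \citep{ST,LR}. There is a unique maximal mild solution $(u^\eta,B^\eta)$ in $L^2\cap L^\infty$. It is continuous in $L^2$, smooth for $t>0$, and can be continued as long as it is bounded. It satisfies \eqref{energy} with the extra term $2\eta\int_0^t\|\nabla B^\eta\|_2^2$ on the left, and every Leray--Hopf solution coincides with it. For fixed $\eta$ its gradient is $O(t^{-1/2})$ in $L^\infty$, so Duhamel's formula shows that $\nabla u^\eta$ is bounded near $t=0$.

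\subsection{Estimates independent of the resistivity}

In this subsection we omit the index $\eta$. We fix $K,T>0$ and assume that the solution exists on an interval $[0,T']\subset[0,T]$, with
\begin{equation}\label{K}
\|u\|_{L^4(0,T';W^{1,\infty})}\le K.
\end{equation}
Constants may depend on $K$, $T$ and the data, but not on $\eta$ or $T'$. Let
$$
\cL=\partial_t+u\cdot\nabla-\eta\Delta,
$$
and let $S=S(t,t')$ be the solution operator of $\cL g=0$ from time $t'$ to time $t$. For $1\le r\le\infty$ it is a contraction on $L^r$, and differentiating the equation shows that $\|\nabla Sg\|_r\le C\|\nabla g\|_r$.

\begin{lemma}\label{lem:smoothing}
Let $2\le r\le\infty$. If $g$ is a scalar with $\cL g=0$, or a vector field with $\cL g=(g\cdot\nabla)u$, then
\begin{equation}\label{smoothing}
\|g(t)\|_r+\sqrt{\eta(t-t')}\,\|\nabla g(t)\|_r\le C\|g(t')\|_r.
\end{equation}
Moreover, for any vector field $h$,
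\begin{equation}\label{Sdiv}
\|S(t,t')\nabla\cdot h\|_r\le C\big(\eta(t-t')\big)^{-1/2}\|h\|_r.
\end{equation}
\end{lemma}

\begin{proof}
By approximation we may take $t'>0$ and $g(t')$ smooth. In the scalar case we use Bernstein's method. Let $V(t)=\int_{t'}^t\|\nabla u\|_\infty$. Since $\cL(g^2)=-2\eta|\nabla g|^2$ and $\cL|\nabla g|^2\le2\|\nabla u\|_\infty|\nabla g|^2$, the function
$$
g^2+2\eta(t-t')\e^{-2V}|\nabla g|^2
$$
is a subsolution. Its $L^{r/2}$ norm is therefore non-increasing, which gives \eqref{smoothing}.

In the vector case Gronwall's inequality bounds $\|g(t)\|_r$. The gradient is then bounded by Duhamel's formula and the scalar case, since $\|\nabla u\|_\infty\in L^4$ and $t^{-1/2}\in L^{4/3}(0,T)$. Finally, the divergence of a vector solution is a scalar solution. Taking $g(t')=h$ gives \eqref{Sdiv}.
\end{proof}

In particular
\begin{equation}\label{Bbounds}
\|B(t)\|_2+\|B(t)\|_\infty\le C,\qquad\|\nabla B(t)\|_\infty\le C(\eta t)^{-1/2}.
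\end{equation}
At a sheet $\nabla B$ really is this large. The Lorentz force nevertheless stays bounded in $L^p$, because the part of $B$ that points across the sheet is only of size $\sqrt{\eta t}$.

\begin{proposition}\label{prop:uniform}
Under the assumption \eqref{K},
\begin{equation}\label{uniform}
\sup_{0<t\le T'}\big(\|u\|_\infty+\|B\|_\infty+\|(B\cdot\nabla)B\|_p\big)+\|\nabla^2u\|_{L^4(0,T';L^p)}\le C.
\end{equation}
\end{proposition}

\begin{proof}
Duhamel's formula gives
$$
\|u(t)\|_p\le\|u_0\|_p+C\int_0^t\Big(\|\nabla u\|_\infty\|u\|_p+(t-t')^{-1/2}\|B\|_{2p}^2\Big)\d t'.
$$
So $\|u\|_p\le C$, and $(u\cdot\nabla)u$ is bounded in $L^4(0,T';L^p)$. Write $f=(B\cdot\nabla)B$. Maximal regularity for the heat equation \citep{Krylov} now shows that for $1<r\le4$
\begin{equation}\label{maxreg}
\|\nabla^2u\|_{L^r(0,t;L^p)}\le C_r\big(1+\|f\|_{L^r(0,t;L^p)}\big).
\end{equation}
By \eqref{Bbounds} the right-hand side is finite when $r<2$. Hence
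$$
J(t):=1+\int_0^t\|\nabla^2u\|_p
$$
is finite. We will show that $\|f(t)\|_p\le CJ(t)$.

We transport the vector fields in \eqref{striated} without diffusion, and the coefficients with diffusion:
$$
Z_k=(FZ_k^0)\circ X^{-1},\qquad\theta_k=S(t,0)\theta_k^0,
$$
where $X$ is the flow of $u$. Each $Z=Z_k$ is divergence free and solves $Z_t+(u\cdot\nabla)Z=(Z\cdot\nabla)u$. From this equation, its gradient, and Lemma~\ref{lem:smoothing},
\begin{equation}\label{Ztheta}
\|Z_k\|_\infty+\|\theta_k\|_\infty\le C,\qquad\|\nabla Z_k\|_p\le CJ(t),\qquad\|\nabla\theta_k\|_\infty\le C(\eta t)^{-1/2}.
\end{equation}

The error $E=B-\sum_k\theta_kZ_k$ vanishes initially and satisfies
$$
\cL E=(E\cdot\nabla)u+\eta\sum_k\big[\partial_j\theta_k\,\partial_jZ_k+\partial_j(\theta_k\partial_jZ_k)\big].
$$
By \eqref{Sdiv} and \eqref{Ztheta},
$$
\|E(t)\|_p\le\int_0^t\|\nabla u\|_\infty\|E\|_p+C\sqrt\eta\,J(t)\int_0^t\Big(\frac1{\sqrt{t'}}+\frac1{\sqrt{t-t'}}\Big)\d t',
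$$
and Gronwall's inequality gives
\begin{equation}\label{Ebound}
\|E(t)\|_p\le C\sqrt{\eta t}\,J(t).
\end{equation}

Next let $Z=Z_k$ and $Y=Y_k=(Z\cdot\nabla)B$. The operator $Z\cdot\nabla$ commutes with $\partial_t+u\cdot\nabla$. Since $\nabla\cdot Z=0$, its commutator with $\Delta$ is in divergence form. Writing $Z^i$ for the components of $Z$, we obtain
$$
\cL Y=(Y\cdot\nabla)u+Z^iB_j\,\partial_i\partial_ju-\eta\,\partial_j\big[(\partial_jZ^i+\partial_iZ^j)\,\partial_iB\big].
$$
We apply Duhamel's formula from a time $\delta>0$ and let $\delta\to0$. Here $Y=\Div(B\otimes Z)$ and $B\otimes Z$ is continuous in $L^p$, so by \eqref{Sdiv} we have $S(t,\delta)(Y(\delta)-Y(0))\to0$ in $L^p$. Using \eqref{Sdiv}, \eqref{Bbounds} and \eqref{Ztheta},
$$
\|Y(t)\|_p\le\|Y(0)\|_p+\int_0^t\|\nabla u\|_\infty\|Y\|_p+CJ(t)+CJ(t)\int_0^t\frac{\eta\,\d t'}{\sqrt{\eta(t-t')}\sqrt{\eta t'}}.
$$
The first integral is finite by \eqref{Bbounds}, and the last equals $\pi$. Since $B_0$ is striated, $Y(0)\in L^p$, and we conclude that $\|Y_k(t)\|_p\le CJ(t)$.

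Now $f=\sum_k\theta_kY_k+(E\cdot\nabla)B$. The powers of $\eta t$ in \eqref{Bbounds} and \eqref{Ebound} cancel, so $\|f(t)\|_p\le CJ(t)$ as claimed. Taking $r=4$ in \eqref{maxreg} gives $J(t)^4\le C+C\int_0^tJ^4$. Hence $J\le C$, which proves the bounds on $f$ and $\nabla^2u$. The bound on $\|u\|_\infty$ follows from Duhamel's formula and $\|\e^{t\Delta}\PP g\|_\infty\le Ct^{-d/2p}\|g\|_p$.
\end{proof}

Since $p>d$, the Gagliardo--Nirenberg inequality provides $\gamma\in(0,1)$ such that
\begin{equation}\label{GN}
\|g\|_{W^{1,\infty}}\le C\|g\|_2^\gamma\big(\|g\|_2+\|\nabla^2g\|_p\big)^{1-\gamma}.
\end{equation}
So \eqref{K} improves itself on short intervals: for $0\le t_1\le t_2\le T'$,
\begin{equation}\label{improve}
\|u\|_{L^4(t_1,t_2;W^{1,\infty})}\le C(t_2-t_1)^{\gamma/4}.
\end{equation}

\subsection{Convergence and the rate of dissipation}

We say that $B_0$ \emph{has a jump} if, in some ball, it is uniformly continuous on either side of a $C^1$ hypersurface and the two traces differ.

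\begin{theorem}\label{thm:limit}
Let $d=2,3$, let $B_0$ be striated, and let $u_0\in H^1\cap W^{2,p}$ be divergence free. Then for some $T>0$ the non-resistive system has a solution $(u,B)$ with $B$ bounded and $u\in\cU_T\cap L^4(0,T;W^{1,\infty})$. For every such $T$, however large, the following hold.
\begin{enumerate}
\item[(i)] For all small $\eta$ the solution $(u^\eta,B^\eta)$ exists on $[0,T]$ and satisfies \eqref{uniform} there, uniformly in $\eta$. As $\eta\to0$,
$$
(u^\eta,B^\eta)\to(u,B)\ \mbox{ in }C([0,T];L^2),\qquad D_\eta:=\eta\int_0^T\|\nabla B^\eta\|_2^2\,\d t\to0.
$$
\item[(ii)] If $\nabla B_0$ is a finite measure, then $D_\eta\le C\sqrt\eta$ for small $\eta$.
\item[(iii)] If $B_0$ has a jump, then $D_\eta\ge c\sqrt\eta$ for some $c>0$ and all small $\eta$.
\end{enumerate}
\end{theorem}

If $u_0=0$ and $B_0$ is a magnetostatic equilibrium, stable or not, then every $T$ is allowed.

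\begin{proof}
\emph{Passage to the limit.} Suppose first that \eqref{K} holds on a fixed interval $[0,T']$ along a sequence $\eta\to0$. The energy equality and \eqref{uniform} bound $\partial_t(u^\eta,B^\eta)$ in $L^2(0,T';H^{-1})$. Along a subsequence, $(u^\eta,B^\eta)$ converges to some $(\bar u,\bar B)$ weakly in $L^2$, uniformly in time. By the Aubin--Lions lemma $u^\eta\to\bar u$ in $L^2(0,T';H^1_{\rm loc})$. We may also assume that $B^\eta\otimes B^\eta\to\tau$ weakly-$*$ in $L^\infty$.

The field $\bar B$ solves \eqref{induction} with $\eta=0$ and velocity $\bar u$. The matrix $\tau-\bar B\otimes\bar B$ is positive semi-definite, so it is controlled by its trace $\nu\in L^\infty(0,T';L^1\cap L^\infty)$. We pass to the limit in
$$
\partial_t|B^\eta|^2+\nabla\cdot(u^\eta|B^\eta|^2)\le\eta\Delta|B^\eta|^2+2\nabla u^\eta:B^\eta\otimes B^\eta
$$
and subtract the corresponding identity for $\bar B$. This gives
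$$
\nu_t+\nabla\cdot(\bar u\nu)\le2\|\nabla\bar u\|_\infty\,\nu
$$
with zero initial value, so $\nu=0$. Thus $(\bar u,\bar B)$ solves the non-resistive system, with $\bar u\in\cU_{T'}\cap L^4(0,T';W^{1,\infty})$.

By \eqref{uniform}, $\bar u(t)$ and $\Div(\bar B\otimes\bar B)(t)$ belong to $L^p\subset\cB^{s-1}$ for every $t$. We can therefore apply the uniqueness in Theorem~\ref{thm:LWP} from any initial time. It follows that $(\bar u,\bar B)$ is the only solution with velocity in $\cU_{T'}$ and bounded field, and that the whole sequence converges.

The limit satisfies \eqref{energy}. Comparing this with the resistive energy equality at time $T'$, and using weak lower semicontinuity, we find that $\nabla u^\eta\to\nabla\bar u$ in $L^2(0,T';L^2)$ and $\eta\int_0^{T'}\|\nabla B^\eta\|_2^2\to0$. The two energy equalities then show that $\|(u^\eta,B^\eta)\|_2$ converges uniformly in time. Hence the convergence holds in $C([0,T'];L^2)$, and by \eqref{GN}
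\begin{equation}\label{Lipconv}
u^\eta\to\bar u\qquad\mbox{in }L^4(0,T';W^{1,\infty}).
\end{equation}

\emph{Existence of $T$, and proof of} (i). Given $K$ and $T$, let $T_\eta$ be the supremum of those $T'\le T$ for which the resistive solution exists on $[0,T']$ and satisfies \eqref{K}. By \eqref{uniform} the solution continues past $T_\eta$. So either $T_\eta=T$, or equality holds in \eqref{K} with $T'=T_\eta$.

Take first $K=T=1$. By \eqref{improve}, $T_\eta$ is bounded below independently of $\eta$. The previous step then produces a non-resistive solution of the required class on a short interval.

Now let $T$ be any time as in the statement, and take $K=1+\|u\|_{L^4(0,T;W^{1,\infty})}$. Suppose that $T_\eta<T$ along a sequence $\eta\to0$. We may assume that $T_\eta\to T_0$, and $T_0>0$ by \eqref{improve}. For small $\delta>0$ we use \eqref{Lipconv} on $[0,T_0-\delta]$, where $\bar u=u$, and \eqref{improve} on the remaining interval. This gives
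$$
K=\lim_{\eta\to0}\|u^\eta\|_{L^4(0,T_\eta;W^{1,\infty})}\le K-1+C\delta^{\gamma/4},
$$
which is false for small $\delta$. So $T_\eta=T$ for all small $\eta$, and (i) follows from the previous step.

\emph{Proof of} (ii). From now on we omit the index $\eta$ again. Let $y(t)=\int_0^t\|\nabla B\|_2^2$. Since $\|(u\cdot\nabla)u\|_2\le C\|\nabla u\|_\infty$ and $\|(B\cdot\nabla)B\|_2\le C\|\nabla B\|_2$, the $H^1$ energy estimate for $u$ gives
$$
\int_0^t\|\nabla^2u\|_2^2\le C(1+y(t)).
$$
As $\nabla B_0$ is a finite measure, $\|\nabla S(t,0)B_0\|_1\le C$. Interpolating with \eqref{smoothing} for $r=\infty$, we get $\|\nabla S(t,0)B_0\|_2\le C(\eta t)^{-1/4}$. Duhamel's formula for $\cL B=(B\cdot\nabla)u$ now yields
$$
\|\nabla B(t)\|_2\le C(\eta t)^{-1/4}+C\int_0^t\big(\|\nabla u\|_\infty\|\nabla B\|_2+\|\nabla^2u\|_2\big).
$$
By the Cauchy--Schwarz inequality, $y'\le C(\eta t)^{-1/2}+C(1+y)$. Hence $y(T)\le C\eta^{-1/2}$, which is (ii).

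\emph{Proof of} (iii). Pull the field back by the flow of $u$, setting $b=F^{-1}(B\circ X)$. Then
$$
b_t=\eta F^{-1}(\Delta B\circ X),\qquad b(0)=B_0.
$$
By \eqref{uniform}, $F^{\pm1}$ are bounded and their gradients are bounded in $L^p$. Since $p>d$, multiplication by these matrices is bounded on $H^1$, as is composition with $X^{\pm1}$. By duality both operations are also bounded on $H^{-1}$. Therefore
$$
\|b(t)\|_{H^1}\le C\|B(t)\|_{H^1},\qquad\|b(t)-B_0\|_{H^{-1}}\le C\eta\int_0^T\|\nabla B\|_2\le C\sqrt{\eta D_\eta}.
$$
Choose $j$ with $2^{-j-1}<\sqrt\eta\le2^{-j}$. Then
$$
\|\Delta_jB_0\|_2\le C2^{-j}\|b(t)\|_{H^1}+C2^j\|b(t)-B_0\|_{H^{-1}}.
$$
Squaring and averaging over $t\in[0,T]$, we obtain
\begin{equation}\label{lower}
\|\Delta_jB_0\|_2^2\le C(\eta+D_\eta).
\end{equation}

It remains to bound the left-hand side from below. Take a compact piece of the hypersurface, of positive area, on which the jump $[B_0]$ is bounded away from zero. For $x$ within distance $O(2^{-j})$ of this piece, let $x'$ be a nearest point of the hypersurface and $\varrho(x)$ the signed distance. Rescaling about $x'$, and using that $\Delta_j$ annihilates constants, we find
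$$
\Delta_jB_0(x)=[B_0](x')\,\chi(2^j\varrho(x))+o(1)
$$
uniformly as $j\to\infty$. Here $\chi(x_1)=\Delta_0\mathbf 1_{\{x_1>0\}}$, which is continuous and not identically zero. So $|\Delta_jB_0|\ge c$ on a set of measure at least $c2^{-j}$. Thus $\|\Delta_jB_0\|_2^2\ge c\sqrt\eta$, and (iii) follows from \eqref{lower}.
\end{proof}

\section*{Conclusion}

The threshold of $d/2$ derivatives for the non-resistive MHD equations comes from measuring the field equally in all directions. What the local theory needs is a bounded field whose Lorentz force is as regular as the velocity. Current sheets are therefore admissible data, and their non-resistive evolution is the limit of the resistive one.

These results hold only while the velocity gradient is under control. They do not decide whether solutions with large smooth data exist for all time, which is the central question for this system. They do show that concentrating the current cannot by itself shorten the lifespan: the field or the Lorentz force must also become large. We do not know whether Theorem~\ref{thm:limit}(i) extends to all the fields in Theorem~\ref{thm:LWP}, since smoothing a field that is not striated can increase its Lorentz force.

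\begin{thebibliography}{99}

\bibitem[Abidi and Zhang(2017)]{AZ}
Abidi, H. and Zhang, P. (2017), On the global solution of a 3-D MHD system with initial data near equilibrium, \emph{Comm. Pure Appl. Math.} \textbf{70}, 1509--1561.

\bibitem[Bahouri et~al.(2011)]{BCD}
Bahouri, H., Chemin, J.-Y. and Danchin, R. (2011), \emph{Fourier analysis and nonlinear partial differential equations}, Springer.

\bibitem[Ban et~al.(2026)]{BGG}
Ban, Y., Guo, B. and Guo, M. (2026), Magnetic norm inflation at the $\ell^1$ Besov endpoint for viscous non-resistive incompressible MHD, arXiv:2609.17192.

\bibitem[Bergh and L\"ofstr\"om(1976)]{BL}
Bergh, J. and L\"ofstr\"om, J. (1976), \emph{Interpolation spaces. An introduction}, Springer.

\bibitem[Calder\'on(1965)]{Calderon}
Calder\'on, A. P. (1965), Commutators of singular integral operators, \emph{Proc. Nat. Acad. Sci. U.S.A.} \textbf{53}, 1092--1099.

\bibitem[Chemin(1993)]{Chemin}
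Chemin, J.-Y. (1993), Persistance de structures g\'eom\'etriques dans les fluides incompressibles bidimensionnels, \emph{Ann. Sci. \'Ecole Norm. Sup.} \textbf{26}, 517--542.

\bibitem[Chemin and Masmoudi(2001)]{CM}
Chemin, J.-Y. and Masmoudi, N. (2001), About lifespan of regular solutions of equations related to viscoelastic fluids, \emph{SIAM J. Math. Anal.} \textbf{33}, 84--112.

\bibitem[Chemin et~al.(2016)]{CMRR}
Chemin, J.-Y., McCormick, D. S., Robinson, J. C. and Rodrigo, J. L. (2016), Local existence for the non-resistive MHD equations in Besov spaces, \emph{Adv. Math.} \textbf{286}, 1--31.

\bibitem[Chen et~al.(2024)]{CNY}
Chen, Q., Nie, Y. and Ye, W. (2024), Sharp ill-posedness for the non-resistive MHD equations in Sobolev spaces, arXiv:2404.14825.

\bibitem[Constantin(2015)]{Constantin}
Constantin, P. (2015), Lagrangian--Eulerian methods for uniqueness in hydrodynamic systems, \emph{Adv. Math.} \textbf{278}, 67--102.

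\bibitem[Danchin(1997)]{Danchin}
Danchin, R. (1997), Poches de tourbillon visqueuses, \emph{J. Math. Pures Appl.} \textbf{76}, 609--647.

\bibitem[Danchin and Mucha(2012)]{DM}
Danchin, R. and Mucha, P. B. (2012), A Lagrangian approach for the incompressible Navier--Stokes equations with variable density, \emph{Comm. Pure Appl. Math.} \textbf{65}, 1458--1480.

\bibitem[DiPerna and Lions(1989)]{DL}
DiPerna, R. J. and Lions, P.-L. (1989), Ordinary differential equations, transport theory and Sobolev spaces, \emph{Invent. Math.} \textbf{98}, 511--547.

\bibitem[Fefferman et~al.(2014)]{FMRR1}
Fefferman, C. L., McCormick, D. S., Robinson, J. C. and Rodrigo, J. L. (2014), Higher order commutator estimates and local existence for the non-resistive MHD equations and related models, \emph{J. Funct. Anal.} \textbf{267}, 1035--1056.

\bibitem[Fefferman et~al.(2017)]{FMRR2}
Fefferman, C. L., McCormick, D. S., Robinson, J. C. and Rodrigo, J. L. (2017), Local existence for the non-resistive MHD equations in nearly optimal Sobolev spaces, \emph{Arch. Ration. Mech. Anal.} \textbf{223}, 677--691.

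\bibitem[Hmidi(2005)]{Hmidi}
Hmidi, T. (2005), R\'egularit\'e h\"old\'erienne des poches de tourbillon visqueuses, \emph{J. Math. Pures Appl.} \textbf{84}, 1455--1495.

\bibitem[Hu and Lin(2016)]{HuLin}
Hu, X. and Lin, F. (2016), Global solutions of two-dimensional incompressible viscoelastic flows with discontinuous initial data, \emph{Comm. Pure Appl. Math.} \textbf{69}, 372--404.

\bibitem[Jiu and Niu(2006)]{JN}
Jiu, Q. and Niu, D. (2006), Mathematical results related to a two-dimensional magneto-hydrodynamic equations, \emph{Acta Math. Sci. Ser. B} \textbf{26}, 744--756.

\bibitem[Krylov(2001)]{Krylov}
Krylov, N. V. (2001), The heat equation in $L_q((0,T),L_p)$-spaces with weights, \emph{SIAM J. Math. Anal.} \textbf{32}, 1117--1141.

\bibitem[Lemari\'e-Rieusset(2002)]{LR}
Lemari\'e-Rieusset, P. G. (2002), \emph{Recent developments in the Navier--Stokes problem}, Chapman \& Hall/CRC.

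\bibitem[Li et~al.(2017)]{LTY}
Li, J., Tan, W. and Yin, Z. (2017), Local existence and uniqueness for the non-resistive MHD equations in homogeneous Besov spaces, \emph{Adv. Math.} \textbf{317}, 786--798.

\bibitem[Li(2018)]{Li}
Li, Y. (2018), Local wellposedness for the non-resistive MHD equations in optimal Sobolev spaces, arXiv:1807.01206.

\bibitem[Lin et~al.(2015)]{LXZ}
Lin, F., Xu, L. and Zhang, P. (2015), Global small solutions of 2-D incompressible MHD system, \emph{J. Differential Equations} \textbf{259}, 5440--5485.

\bibitem[Loureiro et~al.(2007)]{LSC}
Loureiro, N. F., Schekochihin, A. A. and Cowley, S. C. (2007), Instability of current sheets and formation of plasmoid chains, \emph{Phys. Plasmas} \textbf{14}, 100703.

\bibitem[Moffatt(1985)]{Moffatt}
Moffatt, H. K. (1985), Magnetostatic equilibria and analogous Euler flows of arbitrarily complex topology. Part 1. Fundamentals, \emph{J. Fluid Mech.} \textbf{159}, 359--378.

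\bibitem[Parker(1957)]{Parker57}
Parker, E. N. (1957), Sweet's mechanism for merging magnetic fields in conducting fluids, \emph{J. Geophys. Res.} \textbf{62}, 509--520.

\bibitem[Parker(1972)]{Parker72}
Parker, E. N. (1972), Topological dissipation and the small-scale fields in turbulent gases, \emph{Astrophys. J.} \textbf{174}, 499--510.

\bibitem[Sermange and Temam(1983)]{ST}
Sermange, M. and Temam, R. (1983), Some mathematical questions related to the MHD equations, \emph{Comm. Pure Appl. Math.} \textbf{36}, 635--664.

\bibitem[Syrovatskii(1971)]{Syrovatskii}
Syrovatskii, S. I. (1971), Formation of current sheets in a plasma with a frozen-in strong magnetic field, \emph{Soviet Phys. JETP} \textbf{33}, 933--940.

\bibitem[Zhu(2018)]{Zhu}
Zhu, Y. (2018), Global small solutions of 3D incompressible Oldroyd-B model without damping mechanism, \emph{J. Funct. Anal.} \textbf{274}, 2039--2060.

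\end{thebibliography}

\end{document}
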